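\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}[section]

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\N}{\mathcal{N}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\idr}{\mathrm{idr}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Bax}{\mathrm{Bax}}
\newcommand{\red}{\mathsf{r}}
\newcommand{\blue}{\mathsf{b}}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} \hskip 2pt}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A Generating Tree for Two-Colored Noncrossing Partitions\\[2pt]
and the Enumeration of Red-Blue Motzkin Paths}
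\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $a_m$ be the number of red-blue Motzkin paths of length $m$. Answering a
question of Wu, Eu, Ku and Shih, Chen proved combinatorially that
\[
a_{2n-1}=\mathrm{A005802}(n),\qquad a_{2n}=\mathrm{A216947}(n)\qquad(n\geq1).
\]
We give a short, self-contained bijective proof. The hard step is to match
two-colored noncrossing set partitions with the $1234$-avoiding permutations
in which $1$ precedes $2$. The earlier bijections for this step pass through
several Baxter families. We show instead that deleting one well-chosen vertex
organizes the partitions into West's generating tree for the permutations.
Chen's binomial decompositions can be read off from the same tree. We also
obtain a bijection compatible with skew sums from a single application of
rowmotion, and so recover all the theorems stated in Chen's introduction.
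\end{abstract}

\section{Introduction}

A Motzkin path is a word in the steps $U=(1,1)$, $D=(1,-1)$ and $H=(1,0)$ whose
height is never negative and is zero at the end. We color the steps of any word
in these letters as follows. After an even number of $H$'s, a step $U$ or $D$ is
blue and a step $H$ is red. After an odd number of $H$'s, the colors are the
opposite ones. Colors are shown by the subscripts $b$ and $r$. The
\emph{red-blue rule} requires that
\[
\#U_b\geq\#D_r\qquad\text{and}\qquad\#U_r\geq\#D_b
\]
in every prefix. Let $\M_m$ consist of the Motzkin paths with $m$ steps that obey
this rule, and let $a_m=|\M_m|$.

Wu, Eu, Ku and Shih met these paths in their work on Petrie matrices. They asked
\cite[Question 8.5]{WEKS} for a combinatorial proof that $a_{2n-1}$ and $a_{2n}$
are the $n$-th terms of the OEIS sequences A005802 and A216947. Chen \cite{Chen}
gave such a proof, together with several refinements. We keep most of the
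notation of \cite{Chen}.

Let $\Sym_n(1234)$ be the set of permutations of $[n]=\{1,\ldots,n\}$ with no
increasing subsequence of length four. It is counted by A005802. The \emph{rank}
of an entry is the greatest length of an increasing subsequence that ends there.
The positions and the values of the entries of rank $k$ in $\pi$ form the sets
$P_k(\pi)$ and $V_k(\pi)$. The longest decreasing prefix of $\pi$ has length
$\idr(\pi)+1$. Put
\[
\T_n=\{\pi\in\Sym_n(1234):\ 1\text{ is to the left of }2\}.
\]

We draw a set partition of $[n]$ by joining consecutive elements $i<j$ of each
block by an arc $(i,j)$, which \emph{leaves} $i$ and \emph{enters} $j$. The arc
is \emph{adjacent} if $j=i+1$. The diagrams obtained are those in which at most
one arc leaves each vertex and at most one arc enters it. Let $\N_n$ be the set
of such diagrams with arcs colored red or blue so that no two arcs $(i,j)$,
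$(i',j')$ of one color satisfy $i<i'<j<j'$. These are the \emph{two-colored
noncrossing partitions} of Marberg \cite{Marberg}, and they are counted by
A216947. The identities to be proved are therefore
\begin{equation}\label{eq:main}
a_{2n-1}=|\Sym_n(1234)|\qquad\text{and}\qquad a_{2n}=|\N_n|\qquad(n\geq1).
\end{equation}

For a path $w$, let $u_0(w)$ be the length of its initial run of $U$'s and
$d_0(w)$ the length of its final run of $D$'s. The sets $J_k(w)$ and $T_k(w)$ are
defined at the start of Section~\ref{sec:odd}. The next three theorems give
\eqref{eq:main}.

\begin{thm}\label{thm:odd}
For $n\geq1$, there is a bijection $\phi:\M_{2n-1}\to\Sym_n(1234)$ such that
$\pi=\phi(w)$ satisfies
\[
\idr(\pi)=u_0(w),\quad \idr(\pi^{-1})=d_0(w),\quad
P_k(\pi)=J_k(w),\quad V_k(\pi)=T_k(w)\quad(k=1,2,3).
\]
\end{thm}

\begin{thm}\label{thm:even}
For $n\geq1$, there is a bijection $\M_{2n}\to\T_{n+1}$ that carries $u_0$ to
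$\idr$.
\end{thm}

\begin{thm}\label{thm:tree}
For $n\geq1$, there is an explicit bijection $\theta:\T_{n+1}\to\N_n$.
\end{thm}

The first two are Theorems 1.1 and 1.2 of \cite{Chen}. The map $\phi$ is Chen's,
and we only shorten its verification. The coding of a permutation by two words of
ranks, on which it rests, is classical; see \cite[Chapter 4]{Bona}.

The difficulty lies in Theorem~\ref{thm:tree}, for which we know of two earlier
bijective proofs. Chen \cite[Sections 4 and 5]{Chen} reduces both sides to
smaller ``cores'' and connects the cores through ordered forests and triples of
non-intersecting paths. Han, Pun, Yan and Zhao \cite{HPYZ} prove an equivalent
statement, the two-color case of a conjecture of Krishnan and Neville \cite{KN}.
(They count $1234$-avoiding permutations in which $1,2,3$ occur in this order.
The entry $3$ is then last, and deleting it leaves a member of our class.) They
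remove the loops from West's generating tree \cite{West} and identify the result
with a tree of Bouvel and Guibert \cite{BG}. From there they pass through twisted
Baxter permutations, Baxter permutations, path triples and quadrant walks, using
theorems from \cite{Reading,Giraudo,DG}. They also give a proof by computer
algebra.

Our proof needs none of these intermediate families and no outside result. Take a
partition, and delete the last block minimum that does not lie under a blue arc.
We show that the tree defined by this operation has exactly West's succession
rule. This tree on partitions is the new ingredient. It was suggested to us by
the recursion on path triples in \cite[Section 4]{Chen}.

The Baxter structures, which carried the earlier proofs, now follow as
consequences. A permutation contains $12\underline{43}$ if it has a subsequence
$a,b,d,c$ with $a<b<c<d$ in which $d$ and $c$ are neighbors. For $k\geq0$, let
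\begin{align*}
\K_k&=\{\pi\in\Sym_{k+2}(1234):\ \pi\text{ avoids }12\underline{43}
\text{ and }\pi_{k+2}=2\},\\
\D_k&=\{\eta\in\N_{k+1}:\ \text{no adjacent arc of $\eta$ is blue}\}.
\end{align*}
Let $\PP_k$ be the set of triples $(b,m,t)$ of $0$-$1$ words of length $k$ with
\begin{equation}\label{eq:triple}
b_1+\cdots+b_j\ \geq\ m_1+\cdots+m_j\ \geq\ t_1+\cdots+t_j\qquad(0\leq j\leq k),
\end{equation}
and with equalities for $j=k$. If $1$ is an east step and $0$ a north step, these
are triples of non-intersecting paths from $(2,0)$, $(1,1)$ and $(0,2)$. The
following statements are Theorems 1.4--1.7 and Corollary 1.8 of \cite{Chen}.

\begin{thm}\label{thm:cores}
For $k\geq0$, there are bijections $\K_k\to\D_k\to\PP_k$, the first being the
restriction of $\theta$. For $n\geq1$,
\[
|\T_{n+1}|=\sum_{k=0}^{n-1}\binom{n-1}{k}|\K_k|
\qquad\text{and}\qquad
|\N_n|=\sum_{k=0}^{n-1}\binom{n-1}{k}|\D_k|.
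\]
\end{thm}

\begin{cor}\label{cor:baxter}
Let $\Bax_m$ be the number of Baxter permutations of $[m]$. For $n\geq1$,
\[
a_{2n}=|\T_{n+1}|=|\N_n|=\sum_{k=0}^{n-1}\binom{n-1}{k}\Bax_{k+1}.
\]
\end{cor}

As noted in \cite{Chen}, the binomial sum already appears on a poster of Gil,
Kenepp and Weiner \cite{GKW}.

For permutations $\sigma$ and $\tau$, the \emph{skew sum} $\sigma\ominus\tau$ has
the diagram of $\sigma$ as its northwest block and that of $\tau$ as its
southeast block. Let $\Cut(\pi)$ be the set of lengths $|\sigma|$ over all
factorizations $\pi=\sigma\ominus\tau$ into nonempty permutations. Let $\Sep(w)$
be the set of $c$ such that step $2c$ of $w$ is an $H_b$ at height zero. Our last
result is Theorem 1.3 of \cite{Chen}.

\begin{thm}\label{thm:skew}
There are explicit bijections $F:\Sym_n(1234)\to\M_{2n-1}$, for $n\geq1$, with
\[
F(\sigma\ominus\tau)=F(\sigma)\,H_b\,F(\tau)
\]
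whenever $\sigma$ and $\tau$ are nonempty and avoid $1234$. They satisfy
\[
\Sep(F(\pi))=\Cut(\pi),\qquad J_3(F(\pi))=P_3(\pi),\qquad T_3(F(\pi))=V_3(\pi).
\]
\end{thm}

Sections~\ref{sec:odd} and~\ref{sec:tree} prove
Theorems~\ref{thm:odd}--\ref{thm:tree}, and so contain the whole proof of
\eqref{eq:main}. Section~\ref{sec:cores} derives Theorem~\ref{thm:cores} and its
corollary from the tree. Section~\ref{sec:skew} proves Theorem~\ref{thm:skew} by
rowmotion.

\section{Proofs of Theorems \ref{thm:odd} and \ref{thm:even}}\label{sec:odd}

Call a colored word \emph{balanced} if $\#U_b=\#D_r$ and $\#U_r=\#D_b$. The height
of a prefix is the sum of $\#U_b-\#D_r$ and $\#U_r-\#D_b$. Hence $\M_m$ is the set
of balanced words of length $m$ that obey the red-blue rule. A balanced word $w$
of length $2n-1$ has an odd number of $H$'s, so
\begin{equation}\label{eq:blocks}
w=B_0H_rR_0\ H_b\ B_1H_rR_1\ H_b\ \cdots\ H_b\ B_hH_rR_h,
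\end{equation}
where the $B_t$ are words in $U_b,D_b$ and the $R_t$ are words in $U_r,D_r$.
Define two words $p$ and $q$, each starting with an extra letter $1$. To continue
$p$, scan $w$ from the left and write $1,2,3$ for $U_b,H_b,D_b$. To continue $q$,
scan $w$ from the right and write $1,2,3$ for $D_r,H_b,U_r$. Set
\[
J_k(w)=\{i:p_i=k\},\qquad T_k(w)=\{j:q_j=k\}.
\]
Cutting $p$ and $q$ at their $2$'s gives back the blocks in \eqref{eq:blocks}.
So $w\mapsto(p,q)$ is a bijection from the balanced words of length $2n-1$ to the
pairs of words in $\{1,2,3\}^n$ that begin with $1$ and are rearrangements of
each other.

We identify a permutation $\pi$ with its set of points $(i,\pi_i)$. A
\emph{layering} of $\pi$ splits these points into three decreasing sets
$L_1,L_2,L_3$, possibly empty. A $1234$-avoiding permutation is layered by rank,
since two points of equal rank cannot form an increasing pair.

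Given a layering, let $(x_1,y_1),\ldots,(x_h,y_h)$ be the points of $L_2$ from
left to right, and put $y_0=x_{h+1}=n+1$. Let $\lambda_k(x)$ count the points of
$L_k$ to the left of column $x$, and let $\mu_k(y)$ count those above row $y$.

\begin{lem}\label{lem:layers}
For a layering of a permutation of $[n]$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every point of $L_k$ has rank $k$, for $k=1,2,3$.
\item[(ii)] Every point of $L_k$ has a point of $L_{k-1}$ to its southwest, for
$k=2,3$.
\item[(iii)] We have
\begin{align}
\lambda_1(x_t)&>\mu_1(y_t)&&(1\leq t\leq h),\label{eq:one}\\
\lambda_3(x_{t+1})&\leq\mu_3(y_t)&&(0\leq t\leq h).\label{eq:three}
\end{align}
\end{enumerate}
\end{lem}

\pf The definition of rank shows that (i) implies (ii). Assume (ii). Each point
of $L_k$ then ends an increasing sequence that meets $L_1,\ldots,L_k$, so its rank
is at least $k$. If a point of $L_j$ with $j\geq k$ were southwest of a point of
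$L_k$, then so would be some point of $L_k$, which is impossible. Thus the layer
number grows strictly along increasing sequences, and (i) follows.

The points of a decreasing set that lie left of a given column form an initial
segment of the set, and so do those above a given row. Hence \eqref{eq:one} says
that some point of $L_1$ is left of $x_t$ and below $y_t$, which is (ii) for
$k=2$. In the same way, \eqref{eq:three} says that all points of $L_3$ left of
$x_{t+1}$ are above $y_t$. This holds for every $t$ exactly when $L_3$ has no
point left of $x_1$, and each of its points between $x_t$ and $x_{t+1}$ is above
$y_t$ for $1\leq t\leq h$. That is (ii) for $k=3$. \qed

\noindent\textbf{Proof of Theorem \ref{thm:odd}.}
Given a balanced word $w$ of length $2n-1$, let $L_k$ be the decreasing set of
points that occupies the columns $J_k(w)$ and the rows $T_k(w)$. Let $\phi(w)$ be
the resulting permutation. In this way balanced words correspond bijectively to
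layered permutations whose leftmost and lowest points are in $L_1$. Every
layering by rank has this property. By Lemma~\ref{lem:layers}, the bijection and
the claims about $P_k$ and $V_k$ follow once we show that the red-blue rule is
equivalent to (iii).

The difference $\#U_b-\#D_r$ can fall only inside the blocks $R_t$, where it
cannot rise, and it ends at zero. So it need only be tested at the end of
$R_{t-1}$ for $1\leq t\leq h$, where it equals $\lambda_1(x_t)-1-\mu_1(y_t)$.
Likewise, $\#U_r-\#D_b$ need only be tested at the end of $B_t$ for
$0\leq t\leq h$, where it equals $\mu_3(y_t)-\lambda_3(x_{t+1})$. These tests are
\eqref{eq:one} and \eqref{eq:three}.

Now let $w\in\M_{2n-1}$ and $\pi=\phi(w)$. Since $\#U_r-\#D_b$ is nonnegative and
vanishes at both ends, $B_0$ has no $D$ and $R_h$ has no $U$. So the initial runs
of $1$'s in $p$ and $q$ have lengths $u_0(w)+1$ and $d_0(w)+1$. The words $p$ and
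$q$ list the ranks of the entries of $\pi$ and $\pi^{-1}$, and a prefix of a
permutation is decreasing exactly when all its entries have rank $1$. Therefore
$\idr(\pi)=u_0(w)$ and $\idr(\pi^{-1})=d_0(w)$. \qed

\noindent\textbf{Proof of Theorem \ref{thm:even}.}
The map $w\mapsto wH$ preserves $u_0$ and identifies $\M_{2n}$ with the paths in
$\M_{2n+1}$ that have $d_0=0$. Under $\phi$ these become the permutations with
$\idr(\pi^{-1})=0$, that is, the members of $\T_{n+1}$. \qed

\begin{example}\label{ex:path}\rm
Appending $H$ to $UHUHDHDHHH\in\M_{10}$ gives
\[
U_bH_rU_rH_bD_bH_rD_rH_bH_rH_bH_r.
\]
Here $p=112322$ and $q=122123$, so the permutation is $415632\in\T_6$.
\end{example}

\section{A proof of Theorem \ref{thm:tree}}\label{sec:tree}

Consider the succession rule
\begin{equation}\label{eq:rule}
(\ell,r)\ \longrightarrow\
\begin{cases}
(i,\,r), & 1\leq i\leq\ell,\\
(\ell+j,\ r+1-j), & 0\leq j\leq r.
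\end{cases}
\end{equation}
The $\ell+r+1$ labels on the right are distinct. A \emph{history} is a finite
sequence of labels that starts at $(1,1)$ and follows \eqref{eq:rule} at each
step. We show that both $\T_{n+1}$ and $\N_n$ are in bijection with the histories
of $n-1$ steps.

For permutations this is due to West \cite{West}; see also \cite{BM} and
\cite[Section 4]{HPYZ}. We include the proof. Let $\pi\in\T_m$ with $m\geq2$. Let
$f$ be the position of its first entry of rank $2$, and $g$ that of its first
entry of rank $3$, with $g=m+1$ if there is none. Give $\pi$ the label
$(g-f,\,f-1)$. Its \emph{children} are the members of $\T_{m+1}$ obtained by
inserting $m+1$. Every member of $\T_{m+1}$ is a child of exactly one member of
$\T_m$, and the root $12$ has label $(1,1)$.

\begin{lem}\label{lem:west}
If $\pi\in\T_m$ has label $(\ell,r)$, then the labels of its children are those
in \eqref{eq:rule}, each occurring once.
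\end{lem}

\pf Insert $m+1$ so that it takes position $s$. The old entries keep their ranks.
The new entry has rank $4$ if $s>g$, and the other cases are as follows.
\[
\begin{array}{c|c|c|l}
\text{position}&\text{rank of }m+1&\text{new }(f,g)&\text{new label}\\ \hline
s=1&1&(f+1,g+1)&(\ell,r+1)\\
2\leq s\leq f&2&(s,g+1)&(\ell+j,r+1-j),\ \ j=f+1-s\\
f<s\leq g&3&(f,s)&(i,r),\ \ i=s-f
\end{array}
\]
Here $j$ runs from $1$ to $r$, and $i$ runs from $1$ to $\ell$. \qed

Now let $\eta\in\N_n$. It has $n+1$ \emph{gaps}: those between neighboring
vertices, and one at each end. A vertex or gap is \emph{exposed} if it does not
lie strictly between the ends of a blue arc. A \emph{candidate} is an exposed
vertex that no arc enters. The vertex $1$ is a candidate, and we call the
rightmost candidate the \emph{pivot}. Give $\eta$ the label $(\ell,r)$, where
$\ell$ and $r$ count the exposed gaps to the left and to the right of the pivot.
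The only member of $\N_1$ has label $(1,1)$.

Let $v$ be the pivot of $\eta$. The gap just before $v$ is exposed, because a blue
arc over it would enter $v$ or pass over $v$. A \emph{child} of $\eta$ is obtained
by inserting a new vertex $u$, and renumbering, in one of three ways.
\begin{enumerate}
\item[(I)] Put $u$ in an exposed gap to the right of $v$, and leave it isolated.
\item[(II)] Put $u$ in an exposed gap to the left of $v$, and draw a blue arc
$(u,v)$.
\item[(III)] Put $u$ in the gap just before $v$, and draw a red arc $(u,v)$.
\end{enumerate}

\begin{lem}\label{lem:pivot}
The children of members of $\N_n$ lie in $\N_{n+1}$, and each member of
$\N_{n+1}$ arises exactly once in this way. If $\eta$ has label $(\ell,r)$, then
the labels of its children are those in \eqref{eq:rule}, each occurring once.
\end{lem}

\pf No old arc enters $v$, so a child is the diagram of a partition. The adjacent
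arc in (III) crosses nothing. A blue arc crossing the new arc in (II) would pass
over $u$ or $v$, but both are exposed. So every child lies in $\N_{n+1}$.

The pivot of the child is $u$. Indeed, $u$ is a candidate, and the vertices to the
right of both $u$ and $v$ are still not candidates. In (II) and (III) an arc now
enters $v$, and any vertices between $u$ and $v$ lie under a blue arc. Thus
deleting the pivot of a child undoes the insertion, and no child arises twice.

Conversely, let $\eta'\in\N_{n+1}$ have pivot $u$. Delete $u$ and the arc leaving
it, if there is one. We get some $\eta\in\N_n$, in which $u$ has left an exposed
gap. If $u$ was isolated, the pivot of $\eta$ is to the left of this gap, and
$\eta'$ arises by (I). Otherwise let $(u,v)$ be the deleted arc.
\begin{itemize}
\item Suppose that it is blue. A blue arc over $v$ would pass over $u$ or cross
$(u,v)$. So $v$ is exposed.
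\item Suppose that it is red. No blue arc leaves $u$ or passes over $u$, so none
enters $u+1$ or passes over $u+1$. Since $u+1$ is not a candidate, a red arc enters
it. That arc would cross $(u,v)$ unless $v=u+1$. So $v=u+1$, and $v$ is exposed.
\end{itemize}
In both cases $v$ becomes a candidate in $\eta$, while no later vertex does. Hence
$v$ is the pivot of $\eta$, and $\eta'$ arises by (II) or (III).

It remains to count the exposed gaps on each side of $u$. Inserting $u$ splits one
exposed gap into two. Operation (I), applied to the $j$-th exposed gap to the
right of $v$, gives the label $(\ell+j,r+1-j)$ with $1\leq j\leq r$. Operation
(III) gives $(\ell,r+1)$, which is the case $j=0$. Operation (II), applied to the
$i$-th exposed gap from the left, also covers all gaps between $u$ and $v$. It
gives $(i,r)$ with $1\leq i\leq\ell$. \qed

\noindent\textbf{Proof of Theorem \ref{thm:tree}.}
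By Lemmas~\ref{lem:west} and~\ref{lem:pivot}, listing the labels of an object and
its ancestors is a bijection from each of $\T_{n+1}$ and $\N_n$ to the set of
histories of $n-1$ steps. Let $\theta(\pi)$ be the partition that has the same
history as $\pi$. \qed

This completes the proof of \eqref{eq:main}. Since $\idr(\pi)=f-2=r-1$, the
statistic $u_0+1$ on $\M_{2n}$ corresponds to the number of exposed gaps to the
right of the pivot.

\begin{example}\rm
The table computes $\theta(415632)$, the partition attached to the path of
Example~\ref{ex:path}.
\[
\begin{array}{c|l|c|c|l|c}
n&\pi&\text{label}&\text{operation}&\text{arcs of }\theta(\pi)&\text{pivot}\\ \hline
1&12&(1,1)&&\text{none}&1\\
2&132&(2,1)&\text{(I)}&\text{none}&2\\
3&4132&(2,2)&\text{(III)}&\text{red }(2,3)&2\\
4&41532&(3,2)&\text{(I)}&\text{red }(2,4)&3\\
5&415632&(1,2)&\text{(II)}&\text{blue }(1,4),\ \text{red }(3,5)&1
\end{array}
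\]
\end{example}

\section{Proofs of Theorem \ref{thm:cores} and Corollary \ref{cor:baxter}}
\label{sec:cores}

Rule \eqref{eq:rule} allows exactly one \emph{loop} $(\ell,r)\to(\ell,r)$ at each
label. For permutations, the idea of removing these loops appears in
\cite[Section 4]{HPYZ}. It now applies to partitions as well.

\begin{lem}\label{lem:loops}
The members of $\T_{k+2}$ with a loopless history form the set $\K_k$. The members
of $\N_{k+1}$ with a loopless history form the set $\D_k$.
\end{lem}

\pf Call an entry of a permutation \emph{bad} if it has rank $3$ and is either
last or directly followed by another entry of rank $3$. A loop inserts the new
entry at position $s=g$, where it is bad. Any other step has $s<g$. The new entry
is then directly followed by an entry of rank at most $2$, and it precedes all old
entries of rank $3$. Such a step neither creates nor destroys a bad entry. So the
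history of $\pi$ is loopless exactly when $\pi$ has no bad entry.

The last two entries of an occurrence of $12\underline{43}$ in $\pi$ are neighbors
of rank $3$. Conversely, two neighbors of rank $3$ decrease, so an increasing
triple ending at the second one extends to such an occurrence. Also, in
$\pi\in\T_{k+2}$ the entry $2$ has rank $2$ and all later entries have rank $3$.
Hence $\pi$ has no bad entry exactly when it avoids $12\underline{43}$ and ends
with $2$. As $\K_k\subseteq\T_{k+2}$, the first claim follows.

For partitions, a loop is operation (II) in the gap just before the pivot. It is
the only operation that draws a blue adjacent arc. A blue arc never changes its
length afterwards, since vertices are inserted only in exposed gaps. \qed

\noindent\textbf{Proof of Theorem \ref{thm:cores}.}
By Lemma~\ref{lem:loops}, $\theta$ maps $\K_k$ onto $\D_k$. A history of $n-1$
steps amounts to a choice of the $k$ steps that are not loops, together with a
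loopless history of $k$ steps. This gives both sums.

For $\D_k\to\PP_k$ we use Marberg's encoding \cite{Marberg} and the table of
\cite[Section 5]{Chen}; compare \cite[Section 3]{HPYZ}. Given $\eta\in\N_{k+1}$ and
$1\leq i\leq k$, let $o_i$ be the color of the arc leaving $i$, and $c_i$ the color
of the arc entering $i+1$. Write $\circ$ if there is no such arc. In the word
$o_1c_1\cdots o_kc_k$, the arcs of each color are the matched pairs of
parentheses, with the $o$'s opening and the $c$'s closing. So $\eta$ is equivalent
to a sequence of $k$ pairs $(o_i,c_i)$ in which, for each color, every initial
segment has at least as many $o$'s as $c$'s, with equality at the end. The pair
$(\blue,\blue)$ marks a blue adjacent arc. Encode the other eight pairs by
\[
\begin{array}{c|cccccccc}
(o_i,c_i)&(\circ,\circ)&(\red,\red)&(\red,\circ)&(\circ,\red)&
(\blue,\circ)&(\circ,\blue)&(\blue,\red)&(\red,\blue)\\ \hline
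b_im_it_i&000&111&100&011&110&001&010&101
\end{array}
\]
In each column, $b_i-m_i$ is the number of red $o$'s minus the number of red
$c$'s, and $m_i-t_i$ is the same difference for blue. The conditions on the pairs
thus become \eqref{eq:triple}, with equalities for $j=k$. \qed

\noindent\textbf{Proof of Corollary \ref{cor:baxter}.}
Combine Theorems~\ref{thm:even}--\ref{thm:cores} with the theorem of Dulucq and
Guibert \cite{DG} that $|\PP_k|=\Bax_{k+1}$. \qed

\section{A proof of Theorem \ref{thm:skew}}\label{sec:skew}

Like Chen, we keep the points of rank $3$ fixed and move the points of rank $2$.
We move them by a form of \emph{rowmotion} \cite{BS}, the map that sends an
antichain of a poset to the minimal elements outside the down-set it generates.
When there are no points of rank $3$, our map is, up to a symmetry of the square,
the rowmotion on $321$-avoiding permutations of Adenbaum and Elizalde \cite{AE}.

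Let $Z$ be the set of points of rank $3$ of some member of $\Sym_n(1234)$. Let
$\Sym_Z$ consist of all members of $\Sym_n(1234)$ whose set of points of rank $3$
is $Z$. A row or column is \emph{free} if it misses $Z$, and a point of $[n]^2$ is
free if its row and column are. Let $\Omega$ be the set of free points $(x,y)$ with
\[
\#\{\text{free columns left of }x\}\ >\ \#\{\text{free rows above }y\},
\]
ordered componentwise. Its antichains are its decreasing subsets. For
$A\subseteq\Omega$, write $A^{\uparrow}$ and $A^{\downarrow}$ for the up-set and the
down-set that $A$ generates in $\Omega$.

For $z\in Z$, let $z^-$ lie in the nearest free column to the left of $z$ and the
nearest free row below $z$. This point exists, because $z$ has a point of rank $2$
to its southwest in any member of $\Sym_Z$. Put
\[
\Gamma=\{a\in\Omega:\ a\geq z^-\text{ for some }z\in Z\}.
\]
Call an antichain $A$ of $\Omega$ \emph{admissible} if $A^{\uparrow}\supseteq\Gamma$.

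\begin{lem}\label{lem:antichain}
Taking the set of points of rank $2$ is a bijection from $\Sym_Z$ to the
admissible antichains.
\end{lem}

\pf A decreasing set $A$ of free points determines a layered permutation with
$L_3=Z$ and $L_2=A$, in which $L_1$ fills the remaining rows and columns. The
$t$-th point of $A$ has $t-1$ points of $A$ to its left and $t-1$ above it, so
\eqref{eq:one} says that $A\subseteq\Omega$. A free point is southwest of $z\in Z$
exactly when it is at most $z^-$. By Lemma~\ref{lem:layers}, the layering is
therefore the one by rank exactly when $A\subseteq\Omega$ and every $z^-$ is at
least some point of $A$. Since $\Sym_Z$ is nonempty and $\Omega$ is an up-set among
the free points, every $z^-$ lies in $\Omega$. So the last condition reads
$A^{\uparrow}\supseteq\Gamma$. \qed

For an admissible antichain $A$, define
\[
\rho(A)=\text{the set of minimal elements of }\
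\Omega\setminus(A\setminus\Gamma)^{\downarrow}.
\]

\begin{lem}\label{lem:row}
The map $\rho$ permutes the admissible antichains.
\end{lem}

\pf Since $\Gamma$ is an up-set, it is disjoint from
$(A\setminus\Gamma)^{\downarrow}$, and so $\rho(A)$ is admissible. From $\rho(A)$ we
recover the down-set $(A\setminus\Gamma)^{\downarrow}$ and then its set of maximal
elements $A\setminus\Gamma$. This gives
$A^{\uparrow}=(A\setminus\Gamma)^{\uparrow}\cup\Gamma$, whose minimal elements form
$A$. Thus $\rho$ is an injection of a finite set into itself. \qed

Through Lemma~\ref{lem:antichain}, we let $\rho$ act on each $\Sym_Z$, and hence on
$\Sym_n(1234)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:skew}.}
Put $F=\phi^{-1}\circ\rho$. This is a bijection. As $\rho$ fixes the points of rank
$3$, Theorem~\ref{thm:odd} gives the claims about $J_3$ and $T_3$.

Let $\pi=\sigma\ominus\tau$ have length $n$, and let $c=|\sigma|$. Regard the
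points of $\sigma$ and $\tau$ as points of $\pi$, where they keep their ranks. Let
$A$, $\Omega$, $\Gamma$ be the antichain, the poset and the up-set attached to
$\pi$, and use subscripts for those attached to $\sigma$ and $\tau$. Then
$A=A_\sigma\cup A_\tau$.

The block of $\sigma$ has equally many free rows and free columns. It follows that
$\Omega$ consists of $\Omega_\sigma$, $\Omega_\tau$ and all free points of the
northeast block. It misses the southwest block, so $\Omega_\sigma$ and
$\Omega_\tau$ are down-sets of $\Omega$. Each $z^-$ is in the same block as $z$, so
$\Gamma$ meets these down-sets in $\Gamma_\sigma$ and $\Gamma_\tau$. Consequently
\[
(A\setminus\Gamma)^{\downarrow}
=(A_\sigma\setminus\Gamma_\sigma)^{\downarrow}\cup
(A_\tau\setminus\Gamma_\tau)^{\downarrow}.
\]
The least point $e=(c+1,n-c+1)$ of the northeast block is free, since the first
entry of $\tau$ and the least entry of $\sigma$ have rank $1$. It is minimal in
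$\Omega$, since $\Omega_\sigma$ misses the bottom row of its block and $\Omega_\tau$
misses the first column of its block. Therefore
\[
\rho(A)=\rho(A_\sigma)\cup\{e\}\cup\rho(A_\tau).
\]
So if $(p',q')$ and $(p'',q'')$ are the words of $F(\sigma)$ and $F(\tau)$, then the
words of $F(\pi)$ are
\[
p=p'\;2\;p''_2\cdots p''_{n-c},\qquad q=q''\;2\;q'_2\cdots q'_c.
\]
These are also the words of $F(\sigma)H_bF(\tau)$, which proves the product formula.

The product formula gives $\Cut(\pi)\subseteq\Sep(F(\pi))$. Conversely, let
$c\in\Sep(F(\pi))$. At height zero both $\#U_b-\#D_r$ and $\#U_r-\#D_b$ vanish, so
$F(\pi)=w'H_bw''$ with $w'\in\M_{2c-1}$ and $w''\in\M_{2(n-c)-1}$. The product
formula and the injectivity of $F$ give $\pi=F^{-1}(w')\ominus F^{-1}(w'')$. Hence
$c\in\Cut(\pi)$. \qed

\begin{example}\rm
For $\pi=34512=123\ominus12$, we have $Z=\{(3,5)\}$, $A=\{(2,4),(5,2)\}$ and
\[
\Gamma=\{(2,4),(4,4),(5,4)\},\qquad\Omega=\Gamma\cup\{(4,3),(5,3),(5,2)\}.
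\]
Then $\rho(A)=\{(2,4),(4,3)\}$, so $\rho(\pi)=24531$ and
\[
F(\pi)=(H_rU_rH_bD_bH_r)\,H_b\,(U_bH_rD_r)=F(123)\,H_b\,F(12).
\]
\end{example}

\end{document}
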